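\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathcal L}
\allowdisplaybreaks[2]

\title[Rigidity of complete self-shrinkers]{A short proof of the rigidity of complete self-shrinkers with scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker whose second fundamental form has constant squared norm $S$. Cheng, Li and Wei recently showed that $X(M)$ is a hyperplane, a sphere or a generalized cylinder provided that the scalar curvature is at least $-8/5$. We give a short proof of their theorem. For $1<S\le 8/5$ we exhibit a positive function of the principal curvatures which is a strict supersolution of a drift Laplacian at every point, and this contradicts completeness.
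\end{abstract}
\maketitle

\section{Introduction}

A connected immersed hypersurface $X:M^n\to\R^{n+1}$ without boundary, with unit normal $N$ and mean curvature $H$, is a \emph{self-shrinker} if
\begin{equation}\label{shrinker}
H+\langle X,N\rangle=0.
\end{equation}
Such hypersurfaces describe blow-ups of the mean curvature flow \cite{Huisken,CM}. Denote the second fundamental form by $h$ and the principal curvatures by $\lambda_i$, and put
\[
S=|h|^2,\qquad f_k=\sum_i\lambda_i^k .
\]
Throughout, $M$ may be non-embedded and its volume growth is unrestricted.

The known complete examples with constant $S$ have $S=0$ or $S=1$. The following conjecture is the counterpart for self-shrinkers of Chern's problem on minimal hypersurfaces in spheres, for which we refer to Peng--Terng \cite{PT} and Yang--Cheng \cite{YC}.

\begin{conjecture}
If a complete self-shrinker has constant $S$, then an orthogonal transformation carries its image to $\R^n$, to $S^n(\sqrt n)$, or to $S^k(\sqrt k)\times\R^{n-k}$ for some $1\le k\le n-1$.
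\end{conjecture}

Cheng and Ogata \cite{CO} settled the case $n=2$, and the preprints of Fu--Yang \cite{FY} and Guan--Zhao \cite{GZ} treat $n=3$. In all dimensions, Cheng and Wei \cite{CW} obtained the conclusion for $S\le10/7$ under polynomial volume growth. For constant $f_3$ see \cite{CWY,CLW2}, and for pinching theorems with nonconstant $S$ see \cite{DX,LZ1,LZ2}. Without any growth condition, Cheng, Li and Wei proved the conjecture when the scalar curvature $R$ is at least $-7/5$ \cite{CLW1}, and then improved this as follows.

\begin{theorem}[Cheng--Li--Wei \cite{CLW}]\label{main}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker with constant $S$ and with $R\ge-\frac85$. Then, after an orthogonal transformation, $X(M)$ is the hyperplane $\R^n$ through the origin, the sphere $S^n(\sqrt n)$, or one of the cylinders
\[
S^k(\sqrt k)\times\R^{n-k},\qquad 1\le k\le n-1.
\]
\end{theorem}

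The aim of this paper is to give a simpler proof of Theorem~\ref{main}. The difficulty is to exclude $1<S\le8/5$, and we do this with the auxiliary function
\begin{equation}\label{F}
F=\Bigl(2+\frac{2f_3^2}{S^3}-\frac{3f_4}{S^2}\Bigr)
\exp\Bigl\{\frac1{18}\Bigl(5+\frac{f_3^2}{S^3}\Bigr)^2\Bigr\}.
\end{equation}

The general scheme is that of \cite{PT,YC,CW,CLW}: the identity for $|\nabla^2h|^2$ is combined with the Laplacian of a function of $f_3$ and $f_4$. In \cite{CLW} this function is a polynomial, and its critical point equation is used as an additional constraint on $\nabla h$. Exploiting the constraint takes a projection argument, a componentwise analysis of $\nabla h$ and a spectral estimate \cite[Lemmas 3.1, 3.3 and 3.4]{CLW}. We do not use such a constraint, and our estimates hold at every point of $M$. Two observations make this possible.

First, because $F$ is a product, the coefficient of the unfavorable term $|\nabla f_3|^2$ becomes smaller exactly where that term can be large. Second, $\nabla^2h$ can be tested against a single tensor whose diagonal entries all have the same sign, so that its norm is bounded in one line. This tensor is adapted from those in \cite[Section 4]{CLW}, and it also replaces the matrix inequalities of \cite[Lemma 3.2]{CLW}. As in \cite{CLW}, the proof ends with an elementary inequality which is checked in two cases.

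\medskip
\noindent{\bf Organization.}
The standard formulas and the maximum principle are stated in Section 2. Section 3 contains three algebraic lemmas, and Section 4 contains the estimate of $\nabla^2h$. Theorem~\ref{main} is proved in Section 5.

\section{Preliminaries}

Let $\Lop=\Delta-\langle X,\nabla\,\cdot\,\rangle$. At a given point we use an orthonormal frame with $h_{ij}=\lambda_i\delta_{ij}$, and we write $h_{ijk}=\nabla_kh_{ij}$ and $h_{ijkl}=\nabla_l\nabla_kh_{ij}$. Both are symmetric in $i,j,k$ by the Codazzi equation. The Gauss equation and the Ricci identity give
\[
R_{ii}=H\lambda_i-\lambda_i^2,\qquad R=H^2-S,\qquad
h_{iijj}-h_{jjii}=\lambda_i\lambda_j(\lambda_i-\lambda_j).
\]
On a self-shrinker one has \cite{CM}
\begin{equation}\label{Lh}
\Lop h=(1-S)h,\qquad \Lop H=(1-S)H.
\end{equation}
If $S$ is constant, the Bochner formulas for $|h|^2$ and $|\nabla h|^2$ become \cite{DX,CW}
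\begin{align}
|\nabla h|^2&=S(S-1),\label{first}\\
|\nabla^2h|^2&=S(S-1)(S-2)+3\sum_{i,j,k}(\lambda_i^2-2\lambda_i\lambda_j)h_{ijk}^2.\label{second}
\end{align}
In that case the Ricci curvature is bounded, so the following principle is available.

\begin{lemma}[Cheng--Peng {\cite[Theorem 3.1]{CP}}]\label{mp}
Let $M$ be a complete self-shrinker with Ricci curvature bounded below. If $v\in C^2(M)$ is bounded below, there is a sequence of points along which $v\to\inf v$, $|\nabla v|\to0$ and $\liminf\Lop v\ge0$.
\end{lemma}

Until the end of Section 4 we assume that $S$ is constant and $1<S\le8/5$, that is,
\[
0<t:=\frac{S-1}{S}\le\frac38 .
\]
We normalize by
\[
\mu_i=\frac{\lambda_i}{\sqrt S},\qquad
T_{ijk}=\frac{h_{ijk}}{\sqrt{S(S-1)}},\qquad
U_{ijkl}=\frac{h_{ijkl}}{S^{3/2}},
\]
so that $|\mu|=|T|=1$. Put
\[
z=\sum_i\mu_i^3,\quad w=z^2,\quad f=\sum_i\mu_i^4-w,\quad
a_i=\mu_i^2-z\mu_i,\quad \tau_{ij}=\mu_i\mu_j(\mu_i-\mu_j).
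\]
The local normal is chosen so that $z\ge0$ at the point under consideration, and $\mu_1$ denotes the largest of the $\mu_i$. Expanding the sums, we find
\begin{equation}\label{a}
\sum_i\mu_ia_i=0,\qquad
\sum_ia_i^2=\frac12\sum_{i,j}\tau_{ij}^2=f,\qquad
\sum_i\mu_i\tau_{ij}=-a_j .
\end{equation}
We also put
\begin{gather*}
A=\sum_{i,j,k}\mu_i^2T_{ijk}^2,\qquad
B=\sum_{i,j,k}\mu_i\mu_jT_{ijk}^2,\qquad
C=\sum_{i,j,k}\mu_iT_{ijk}^2,\\
D_k=\sum_i\mu_i^2T_{iik},\qquad p=\sum_kD_k^2,\qquad q=\sum_k\mu_k^2D_k^2 .
\end{gather*}
The equations $\nabla S=0$, $\nabla^2S=0$ and $\nabla|\nabla h|^2=0$ yield
\begin{equation}\label{constraints}
\sum_i\mu_iT_{iik}=0,\qquad
\sum_i\mu_iU_{iikk}=-t\sum_{i,j}T_{ijk}^2,\qquad
\sum_{i,j,k}T_{ijk}U_{ijkl}=0.
\end{equation}
The Ricci identity and \eqref{second} take the form
\begin{equation}\label{U}
U_{iijj}-U_{jjii}=\tau_{ij},\qquad |U|^2=t\{2t-1+3(A-2B)\}.
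\end{equation}
Finally, differentiating $\operatorname{tr}h^3$ and $\operatorname{tr}h^4$ and using \eqref{Lh}, we get
\begin{equation}\label{Lz}
\begin{gathered}
|\nabla z|^2=9(S-1)p,\qquad \Lop z=3(S-1)(2C-z),\\
\Lop(f+w)=4(S-1)(2A+B-f-w).
\end{gathered}
\end{equation}

\section{Key lemmas}

If $v\in\R^n$ is orthogonal to $\mu$, then $v_k=\langle v,e_k-\mu_k\mu\rangle$, where $e_k$ is the $k$th coordinate vector. Hence
\begin{equation}\label{perp}
v_k^2\le(1-\mu_k^2)|v|^2 .
\end{equation}

\begin{lemma}\label{eigen}
We have
\[
2f+w\le1,\qquad 0\le\mu_1-z\le\tfrac34(1-z),\qquad w(\mu_1-z)^2\le(1-w)f.
\]
\end{lemma}

\begin{proof}
Since $(\mu_i-\mu_j)^2\le2$, we have $f\le\sum_{i\ne j}\mu_i^2\mu_j^2=1-f-w$ and
\[
0\le\mu_1-z=\sum_{i\ne1}\mu_i^2(\mu_1-\mu_i)\le\sqrt2\,(1-\mu_1^2)\le3(1-\mu_1).
\]
These are the first two assertions. By \eqref{perp}, $\mu_1^2(\mu_1-z)^2=a_1^2\le(1-\mu_1^2)f$. The third assertion follows because $\mu_1^2\ge w$.
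\end{proof}

The next two inequalities are known; see \cite[Lemma 3.2]{CLW} for the first and \cite{CW} for the second. We include their proofs.

\begin{lemma}\label{gradient}
We have $p+2q\le f$ and
\[
A+2B\ge3C^2+\frac{4p^2}{p+2q}.
\]
\end{lemma}

If $p=0$, then $q=0$. In that case every quotient with a factor $p$ or $q$ in its numerator, here and below, is read as zero.

\begin{proof}
Let $P_k=\sum_iT_{iik}^2$. By \eqref{constraints}, the vector $(T_{iik})_i$ is orthogonal to $\mu$. Thus $D_k=\sum_ia_iT_{iik}$ and $D_k^2\le fP_k$. The symmetry of $T$ and \eqref{perp} give
\[
1=|T|^2\ge\sum_k(3P_k-2T_{kkk}^2)\ge\sum_k(1+2\mu_k^2)P_k .
\]
Multiplying by $f$ proves the first inequality. For the second, let
\[
W_{ijk}=(\mu_i+\mu_j+\mu_k-3C)T_{ijk},\qquad
Z_{ijk}=\mu_i\delta_{ij}D_k+\mu_j\delta_{jk}D_i+\mu_k\delta_{ki}D_j .
\]
Then $|W|^2=3(A+2B-3C^2)$, $|Z|^2=3(p+2q)$ and $\langle W,Z\rangle=6p$. Now apply the Cauchy--Schwarz inequality.
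\end{proof}

\begin{lemma}\label{absorb}
For $4\le\kappa\le8$,
\[
\frac{(12+2\kappa)p^2}{p+2q}+\frac{3\kappa^2qf}{4(2f-3q)}
\ge3\kappa p+\frac9{16}(12-\kappa)\frac{p^2}{f}.
\]
\end{lemma}

\begin{proof}
We may assume $p>0$, so that $2f-3q>0$ by Lemma~\ref{gradient}. Since $(2f-3q)(2f+5q)\le\frac{64}{15}f^2$ and $\frac{45}{256}>\frac7{40}$, the second term on the left is at least $\frac7{40}\kappa^2q(2+5q/f)$. Put $r=\kappa q/p$ and $s=(p+2q)/f\in[0,1]$. After multiplication by $(p+2q)/p^2$, it suffices to prove
\[
\Bigl(\frac7{10}+\frac78s\Bigr)r^2-\Bigl(6-\frac7{20}\kappa\Bigr)r
+(12-\kappa)\Bigl(1-\frac9{16}s\Bigr)\ge0 .
\]
The discriminant in $r$ is nonpositive, because
\[
\Bigl(\frac7{10}+\frac78s\Bigr)\Bigl(1-\frac9{16}s\Bigr)\ge\frac23,
\qquad
\Bigl(6-\frac7{20}\kappa\Bigr)^2\le\frac83(12-\kappa).
\]
Indeed, these hold at $s=0,1$ and at $\kappa=4,8$, and their left sides are concave and convex, respectively.
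\end{proof}

\section{Main estimates}

We call a number $\kappa$ \emph{admissible} at a point if
\begin{equation}\label{adm}
4\le\kappa\le\frac8{2-w},\qquad (\kappa-4)(1-z)\le\frac49z .
\end{equation}
For such $\kappa$ we write $g=\frac14(\kappa-4)(8-\kappa)\ge0$.

\begin{lemma}\label{hessian}
If $\kappa$ is admissible, then
\[
3(A-2B)+\frac32(\kappa-4)(A-zC)\ge\frac14+\frac{zC}2-\frac w6+K,
\quad\text{where}\quad
K=(\kappa+g)f+\frac{3\kappa^2qf}{4(2f-3q)} .
\]
\end{lemma}

\begin{proof}
Put $\beta=\frac34(\kappa-4)$ and $\eta_0=\beta(\mu_1-z)$. For $\alpha\in\R$ and $\eta\ge\eta_0$, define
\[
y_{ij}=\alpha\tau_{ij}+\mu_i(\beta a_j-\eta\mu_j),\qquad
Y_{ijkl}=\tfrac13(\delta_{ij}\delta_{kl}y_{il}+\delta_{jk}\delta_{il}y_{jl}+\delta_{ki}\delta_{jl}y_{kl}).
\]
The diagonal entries $y_{ii}=\mu_i^2\{\beta(\mu_i-z)-\eta\}$ are nonpositive and their sum is $-\eta$. Therefore $\sum_iy_{ii}^2\le\eta^2$. By \eqref{a}, $\sum_{i,j}y_{ij}^2=(2\alpha^2-2\alpha\beta+\beta^2)f+\eta^2$, and so
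\[
|Y|^2=\frac13\sum_{i,j}y_{ij}^2+\frac23\sum_iy_{ii}^2
\le\frac13(2\alpha^2-2\alpha\beta+\beta^2)f+\eta^2 .
\]
From \eqref{a}, \eqref{constraints} and \eqref{U} we obtain
\begin{gather*}
\langle U,Y\rangle=\sum_{i,j}y_{ij}U_{iijj}=\alpha f-t\{\beta(A-zC)-\eta C\},\\
\sum_{i,j,k}Y_{ijkl}T_{ijk}=\sum_iy_{il}T_{iil}=\alpha\mu_lD_l .
\end{gather*}
Together with the last identity in \eqref{constraints}, this gives
\[
0\le\sum_{i,j,k,l}\bigl(U_{ijkl}-Y_{ijkl}+\alpha\mu_lD_lT_{ijk}\bigr)^2
=|U|^2-2\langle U,Y\rangle+|Y|^2-\alpha^2q .
\]
We insert the value of $|U|^2$ from \eqref{U} and find
\begin{equation}\label{test}
t\{3(A-2B)+2\beta(A-zC)-(1-2t+2\eta C)\}
\ge\frac\kappa2f\alpha-\Bigl(\frac23f-q\Bigr)\alpha^2-\frac{\beta^2}3f-\eta^2 .
\end{equation}
Take $\alpha=3\kappa f/(8f-12q)$, or $\alpha=0$ if $f=0$. Then the right side equals $\frac38K-\eta^2$.

It remains to choose $\eta$. By Lemma~\ref{eigen} and \eqref{adm}, we have $0\le\eta_0\le z/4$ and $\beta\le3w/(2-w)$. Since $(2-w)^2-8w(1-w)=(2-3w)^2$ and $K\ge4f$, Lemma~\ref{eigen} also gives
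\[
\eta_0^2\le\frac{9w(1-w)}{(2-w)^2}f\le\frac98f\le\frac38K .
\]
Let $\theta=8t/3\in(0,1]$ and $\eta=(1-\theta)\eta_0+\theta z/4\ge\eta_0$. By convexity of the square,
\[
\frac38K-\eta^2\ge\theta\Bigl(\frac38K-\frac w{16}\Bigr)=t\Bigl(K-\frac w6\Bigr).
\]
Since $|C|\le1$, we also have
\[
1-2t+2\eta C=\frac14+\frac{zC}2+(1-\theta)\Bigl\{\frac34-2\Bigl(\frac z4-\eta_0\Bigr)C\Bigr\}
\ge\frac14+\frac{zC}2 .
\]
The lemma follows on dividing \eqref{test} by $t$.
\end{proof}

\begin{proposition}\label{estimate}
Let $c,\gamma\in\R$ and
\begin{equation}\label{E}
E=2A+B-f-w-cz(2C-z)-3(1+\gamma)p .
\end{equation}
If $\kappa$ is admissible and $\xi=\kappa(c-\frac54)-\frac14$, then
\[
\kappa E\ge\frac14-w+\frac\kappa3(c-1)w+gf-\frac{w\xi^2}{15}-\frac{4\kappa^2\gamma^2f}{12-\kappa}.
\]
\end{proposition}

\begin{proof}
Write
\[
\kappa(2A+B)=3(A-2B)+\frac32(\kappa-4)A+\Bigl(3+\frac\kappa2\Bigr)(A+2B).
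\]
Lemmas~\ref{hessian} and~\ref{gradient} then give $\kappa E\ge\frac14+gf+I+J$, where
\begin{align*}
I&=\Bigl(9+\frac32\kappa\Bigr)C^2+\Bigl(\frac32\kappa-\frac{11}2-2\kappa c\Bigr)zC
+\Bigl(\kappa c-\kappa-\frac16\Bigr)w,\\
J&=\frac{(12+2\kappa)p^2}{p+2q}+\frac{3\kappa^2qf}{4(2f-3q)}-3\kappa(1+\gamma)p .
\end{align*}
Expanding $I$ about $C=z/3$ and using $9+\frac32\kappa\ge15$, we get
\[
I+w-\frac\kappa3(c-1)w
=\Bigl(9+\frac32\kappa\Bigr)\Bigl(C-\frac z3\Bigr)^2-2\xi z\Bigl(C-\frac z3\Bigr)
\ge-\frac{w\xi^2}{15}.
\]
By Lemma~\ref{absorb},
\[
J\ge\frac9{16}(12-\kappa)\frac{p^2}f-3\kappa\gamma p\ge-\frac{4\kappa^2\gamma^2f}{12-\kappa}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{theorem}\label{gap}
A complete self-shrinker with constant $S\le8/5$ has $S=0$ or $S=1$.
\end{theorem}

\begin{proof}
By \eqref{first}, we only have to rule out $1<S\le8/5$. In this range the function \eqref{F} is $F=\Phi e^{\psi}$, where
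\[
\Phi=2+2z^2-3(f+w)=2-w-3f,\qquad \psi=\frac{(5+z^2)^2}{18}.
\]
It does not depend on the choice of normal, so it is smooth on $M$. By Lemma~\ref{eigen}, the pair $(w,f)$ lies in the triangle
\[
\Omega=\bigl\{(w,f):0\le w\le1,\ 0\le f\le\tfrac12(1-w)\bigr\},
\]
on which $\frac12(1+w)\le\Phi\le2-w$. In particular $F>0$. From \eqref{Lz},
\begin{equation}\label{LF}
\Lop F-2\langle\nabla\psi,\nabla F\rangle
=e^\psi\bigl\{\Lop\Phi+\Phi(\Lop\psi-|\nabla\psi|^2)\bigr\}
=-12(S-1)e^\psi E,
\end{equation}
where $E$ is given by \eqref{E} with
\[
c=1+\frac{5+w}{18}\,\Phi,\qquad
\gamma=\frac{\psi''(z)-\psi'(z)^2}4\,\Phi=\frac{(1-w)(45+22w+2w^2)}{162}\,\Phi .
\]
We shall show that $E$ has a positive lower bound.

Since $3f+\Phi=2-w$, the arithmetic--geometric mean inequality gives $f\Phi^2\le\frac4{81}(2-w)^3$. Moreover $(2-w)(45+22w+2w^2)=90-w-18w^2-2w^3\le90$. Hence
\[
4\gamma^2f\le\Bigl(\frac{20}{81}\Bigr)^2(2-w)(1-w)^2 .
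\]
For admissible $\kappa$, Proposition~\ref{estimate} now yields
\begin{equation}\label{V}
\kappa E\ge V:=\frac14-w+G-\frac{w\xi^2}{15}-L,
\end{equation}
where
\[
G=\frac{\kappa w(5+w)}{54}\,\Phi+gf,\qquad
L=\Bigl(\frac{20}{81}\Bigr)^2\frac{\kappa^2(2-w)(1-w)^2}{12-\kappa}.
\]
The bounds on $\Phi$ give
\[
-2(2-w)\le w^2+6w-4\le36\Bigl(c-\frac54\Bigr)\le11-6w-2w^2\le\frac{11}2(2-w).
\]
As $\kappa(2-w)\le8$, it follows that $|\xi|\le1$. We now choose an admissible $\kappa=\kappa(w)$ for which $V>0$ on $\Omega$.

\smallskip
\noindent\emph{Case 1: $0\le w\le1/2$.}
Take $\kappa=(4-3w)/(1-w)$. This is admissible, since $4\le\kappa\le4+2w\le8/(2-w)$ and $(\kappa-4)(1-z)=z^2/(1+z)\le4z/9$.

The function $G$ is affine in $f$. At $f=0$ and at $f=(2-w)/3$, the difference $G-\frac16w(4+w)$ takes the nonnegative values
\[
\frac{w\{(1-2w)(4-7w)+3w^3\}}{54(1-w)}
\qquad\text{and}\qquad
\frac{w^3(1-2w)}{12(1-w)^2}.
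\]
Thus $G\ge\frac16w(4+w)$ for $0\le f\le(1-w)/2$. Also
\[
L<\frac{(4-3w)^2}{16}\cdot\frac{2-w}{8-2w}\le\frac{(4-3w)^2(4-w)}{256}.
\]
Substituting these bounds and $|\xi|\le1$ in \eqref{V}, we obtain
\[
V>w\Bigl(\frac3{80}-\frac{13}{192}w\Bigr)+\frac9{256}w^3\ge0 .
\]

\smallskip
\noindent\emph{Case 2: $1/2\le w\le1$.}
Take $\kappa=4+4w^2$. This is admissible, since $(1+w^2)(2-w)=2-w(1-w)^2\le2$ and $z^3(1-z)\le\frac{27}{256}<\frac19$. We have
\[
g=4w^2(1-w^2),\qquad L\le\tfrac14(1+w^2)^2(1-w)^2 .
\]
As $V$ is concave in $f$, it is enough to consider $f=0$ and $f=(1-w)/2$.

At $f=0$ we use $|\xi|\le1$. With $x=2w-1\in[0,1]$,
\begin{align*}
\frac{108}wV&\ge\frac{94}5-105w+180w^2-105w^3+46w^4-27w^5\\
&=\frac1{32}\Bigl\{\frac{33}5+173x+x^2(462-322x-43x^2-27x^3)\Bigr\}>0 .
\end{align*}

At $f=(1-w)/2$ we have $\xi=\frac19(1+w^2)(w^2+6w-4)-\frac14$, and $-\frac34\le w^2+6w-4\le3$. Hence $|\xi|\le\frac12$ and $w\xi^2/15\le w/54$. With $y=4w-3\in[-1,1]$,
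\begin{align*}
\frac{108}wV&\ge-36+159w-84w^2-273w^3+274w^4-27w^5\\
&=\frac1{1024}\bigl\{1143-2055y+y^2(7206+6354y)+y^4(691-27y)\bigr\}>0 .
\end{align*}
Indeed, for $y\le0$ each summand in braces is nonnegative, and for $y\ge0$ it suffices to note that $1143-2055y+7206y^2$ has negative discriminant.

\smallskip
The two choices of $\kappa$ agree at $w=1/2$. Thus $V$ is continuous and positive on the compact set $\Omega$, and \eqref{V} gives $E\ge\varepsilon:=\frac18\min_\Omega V>0$. By \eqref{LF},
\[
\Lop F-2\langle\nabla\psi,\nabla F\rangle\le-12(S-1)\varepsilon\qquad\text{on }M.
\]
The gradient of $\psi$ is bounded, by \eqref{Lz} and $p\le f\le\frac12$. This contradicts Lemma~\ref{mp} applied to the positive function $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $S>8/5$, then $H^2=R+S\ge S-\frac85>0$. This is known to be impossible (see \cite[Lemma 2.4]{CZW}), and the argument is brief. Orient $M$ so that $H>0$. By \eqref{Lh},
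\[
\Lop H=(1-S)H\le-(S-1)\sqrt{S-\tfrac85}<0\qquad\text{on }M,
\]
which contradicts Lemma~\ref{mp}.

Therefore $S\le8/5$. Theorem~\ref{gap} and \eqref{first} show that $\nabla h=0$. By Lawson's classification \cite{Lawson}, the image of a complete connected hypersurface of $\R^{n+1}$ with parallel second fundamental form is a hyperplane or is congruent to $S^k(r)\times\R^{n-k}$ with $1\le k\le n$. A hyperplane satisfying \eqref{shrinker} contains the origin. In the other case, after an orthogonal transformation the spherical factor lies in $\R^{k+1}$, with some center $b$. Then \eqref{shrinker} says that $k/r-r+\langle b,N\rangle=0$ for every unit vector $N\in\R^{k+1}$. Hence $b=0$ and $r=\sqrt k$.
\end{proof}

\end{document}
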